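\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{The sharp comparison of the spectral and restricted\\ fractional Laplacians on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musina and Nazarov proved that, for $0<s<1$, the quadratic form $Q^N_s$ of the spectral (Navier) fractional Laplacian strictly dominates the form $Q^D_s$ of the restricted (Dirichlet) one. We prove the reverse inequality $Q^N_s\le(1+\sin\pi s)\,Q^D_s$ for $\frac12\le s<1$ on every convex domain $\Omega\subsetneq\R^n$, and we show that the constant is optimal for each such domain. More generally, the optimal constant in $|Q^N_s-Q^D_s|\le K\,Q^D_s$ is $K=|\sin\pi s|$ for every $s>0$ with $\cos\pi s\le0$. On ellipsoids this holds for all $s>0$. For $0<s<\frac12$ and general convex domains we obtain an explicit dimension-free bound $Q^N_s\le(1+O(s))Q^D_s$. These results improve the Chen--Song eigenvalue inequality.
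\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be open and let $A$ be the (nonnegative) Dirichlet Laplacian in $L^2(\Omega)$. Functions on $\Omega$ are real-valued and are extended by zero. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2$. For $s>0$ the spectral and restricted fractional Laplacians have the quadratic forms
\[
Q^N_s[u]=\|A^{s/2}u\|^2,\qquad Q^D_s[u]=\int_{\R^n}|\xi|^{2s}|\hat u(\xi)|^2\,d\xi ,
\]
where $\hat u$ is the unitary Fourier transform. They agree on $C_c^\infty(\Omega)$ for integer $s$, so we assume throughout that $s$ is not an integer. Let $\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$.

\subsection*{Known results}

Let $\Omega$ be a bounded Lipschitz domain and $0<s<1$. Musina and Nazarov \cite{MN1} proved that both forms have domain $\widetilde H^s(\Omega)$, that
\begin{equation}\label{MN}
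Q^D_s[u]<Q^N_s[u]\quad(u\ne0),\qquad \inf_{u\neq0} \frac{Q^N_s[u]}{Q^D_s[u]}=1,
\end{equation}
and that $Q^N_s\le C\,Q^D_s$ with a constant obtained from the closed graph theorem. The non-strict inequality in \eqref{MN} is also contained in \cite{CS,FG}. In \cite{MN2} they showed that $Q^N_s-Q^D_s$ has the sign of $\sin\pi s$ for all $s>0$. Nazarov added a comparison with the spectral Neumann operator; see the survey \cite{N}. Kwa\'snicki and Wszo{\l}a \cite{KW} recently extended the strict comparisons to complete Bernstein functions of the Laplacian.

These results determine the \emph{sign} of $Q^N_s-Q^D_s$. For its \emph{size}, the best bound we know of is due to Chen and Song \cite{CS}. On bounded convex domains their argument gives
\begin{equation}\label{CS}
Q^N_s\le 2\,Q^D_s,\qquad 0<s<1 .
\end{equation}
It is usually quoted as the eigenvalue inequality $\frac12\lambda_j^s\le\lambda_{s,j}\le\lambda_j^s$; see \cite[Theorems 2.3 and 2.4]{F}. Here $\lambda_j$ are the eigenvalues of $A$ and $\lambda_{s,j}$ are those of the restricted fractional Laplacian. Brasco and Salort \cite{BS} proved $L^p$ versions of the norm equivalence on convex sets, with non-optimal constants. They also showed that the equivalence can fail on general open sets.

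\subsection*{New results}

Put
\[
K_s(\Omega)=\sup_{0\ne u\in C_c^\infty(\Omega)}\frac{|Q^N_s[u]-Q^D_s[u]|}{Q^D_s[u]} .
\]

\begin{theorem}\label{main}
Let $n\ge1$ and let $\Omega\subsetneq\R^n$ be a nonempty open convex set. Then $K_s(\Omega)\ge|\sin\pi s|$ for all $s>0$, and
\[
K_s(\Omega)=|\sin\pi s|\qquad\text{if }\ s\in[2m+\tfrac12,\,2m+\tfrac32],\quad m=0,1,2,\dots
\]
In particular, for $u\in\widetilde H^s(\Omega)$,
\begin{align}
Q^D_s[u]\le Q^N_s[u]&\le(1+\sin\pi s)\,Q^D_s[u], && \tfrac12\le s<1,\label{low}\\
Q^D_s[u]\ge Q^N_s[u]&\ge(1+\sin\pi s)\,Q^D_s[u], && 1<s<\tfrac32,\label{high}
\end{align}
and the constant $1+\sin\pi s$ is optimal for each $\Omega$. If $\Omega$ is bounded, it is not attained.
\end{theorem}

Together with \eqref{MN}, this determines the range of the quotient $Q^N_s/Q^D_s$ on every bounded convex domain when $\frac12\le s<1$. The range is the open interval $(1,1+\sin\pi s)$.

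A second method covers other orders.

\begin{theorem}\label{second}
\textup{(a)} If $\Omega$ is an ellipsoid (in particular, a ball or a bounded interval), then $K_s(\Omega)=|\sin\pi s|$ for all $s>0$.

\textup{(b)} Let $0<s<\frac12$ and let $Z$ have the $\mathrm{Beta}(\frac12-s,\frac12-s)$ distribution. For every open convex $\Omega\subset\R^n$ and every $u\in\widetilde H^s(\Omega)$,
\[
Q^N_s[u]\le\min\{2,C_s\}\,Q^D_s[u],\qquad
C_s=\frac{\pi^{1-s}\;\E(1+2Z)^{2s}}{\Gamma(1-s)\,\Gamma(s+\frac12)^2}.
\]
\end{theorem}

The constant $C_s$ is close to the lower bound $1+\sin\pi s$ given by Theorem~\ref{main}. For example, $C_{1/4}\approx1.773$, while $1+\sin\frac\pi4\approx1.707$. As $s\to0$, with $\gamma$ denoting Euler's constant,
\[
C_s=1+\bigl(\gamma-\log\pi+2\log(4+2\sqrt3)\bigr)s+O(s^2).
\]
The coefficient of $s$ is about $3.453$, compared with $\pi$ in the lower bound.

The min--max principle gives the following consequence.

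\begin{corollary}
Let $\Omega$ be a bounded convex domain. For every $j\ge1$,
\[
\lambda_{s,j}\ge\frac{\lambda_j^s}{1+\sin\pi s}\quad(\tfrac12\le s<1),\qquad
\lambda_{s,j}\ge\frac{\lambda_j^s}{\min\{2,C_s\}}\quad(0<s<\tfrac12).
\]
For ellipsoids the first inequality holds for all $0<s<1$.
\end{corollary}

Unlike the Chen--Song constant $\frac12$, these constants tend to $1$ as $s\to0$ and as $s\to1$. Thus $\lambda_{s,j}/\lambda_j^s\to1$ in both limits, uniformly in $j$, in the convex domain and in the dimension.

We expect that $K_s(\Omega)=|\sin\pi s|$ for all convex $\Omega\ne\R^n$ and all $s>0$. When $\cos\pi s>0$, and in particular when $0<s<\frac12$, we prove this equality only for ellipsoids. We do not claim that the constants in the corollary are optimal.

\section{The difference of the two forms}

Write $\sigma=\sin\pi s$. For $\lambda>0$ let $R_\lambda=(\lambda-\Delta)^{-1}$ be the resolvent on $\R^n$, and set
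\[
D_\lambda f=(R_\lambda f)|_\Omega-(A+\lambda)^{-1}f,\qquad
I_s[u]=\frac1\pi\int_0^\infty\lambda^s(D_\lambda u,u)\,d\lambda .
\]
The operator $D_\lambda$ is bounded and self-adjoint in $L^2(\Omega)$. The variational formula
\[
((A+\lambda)^{-1}u,u)=\sup_{v\in H^1_0(\Omega)}\bigl\{2(u,v)-\|\nabla v\|^2-\lambda\|v\|^2\bigr\}
\]
shows that $(D_\lambda u,u)\ge0$. It also shows that, with the domain indicated as a superscript,
\begin{equation}\label{mono}
I_s^{\Omega}[u]\ge I_s^{\Omega'}[u]\ge0\qquad\text{if }\ \Omega\subset\Omega',\ u\in C_c^\infty(\Omega).
\end{equation}

For $0<s<1$ the next formula underlies the proof of $Q^D_s\le Q^N_s$ in \cite{FG,F}.

\begin{lemma}\label{diff}
For $s>0$ and $u\in C_c^\infty(\Omega)$ we have $I_s[u]<\infty$ and $Q^N_s[u]-Q^D_s[u]=\sigma I_s[u]$.
\end{lemma}

\begin{proof}
Let $\mu$ and $\mu_0$ be the spectral measures of $u$ for $A$ and for $-\Delta$ on $\R^n$. Since $A^ju=(-\Delta)^ju$ for all integers $j\ge0$, they have the same finite moments. With $l=\lfloor s\rfloor$,
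\[
t^s=\frac{(-1)^l\sigma}{\pi}\int_0^\infty\lambda^{s-l-1}\frac{t^{l+1}}{t+\lambda}\,d\lambda,\qquad t\ge0 .
\]
The function $t^{l+1}/(t+\lambda)$ differs from $(-\lambda)^{l+1}/(t+\lambda)$ by a polynomial in $t$. Its integral against $\mu-\mu_0$ is therefore $(-1)^l\lambda^{l+1}(D_\lambda u,u)$. Integrate the formula for $t^s$ against $\mu$ and against $\mu_0$, use Tonelli's theorem, and subtract.
\end{proof}

Thus $K_s(\Omega)=|\sigma|\sup I_s/Q^D_s$. By \eqref{mono}, intersecting $\Omega$ with a ball containing $\operatorname{supp}u$ can only increase $I_s[u]$. So it suffices to prove the upper bounds for \emph{bounded} convex domains. It also suffices to take $u\in C_c^\infty(\Omega)$: since $Q^N_s$ is closed, the resulting inequalities pass to $\widetilde H^s(\Omega)$ by density.

Let $B$ be Brownian motion with generator $\Delta$, and let $\tau$ be its exit time from $\Omega$. We have $e^{-tA}f(x)=\E_x[f(B_t);\,t<\tau]$. For bounded $\Omega$ and bounded $f$, the strong Markov property gives
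\begin{equation}\label{markov}
D_\lambda f(x)=\E_x\int_\tau^\infty e^{-\lambda t}f(B_t)\,dt=\E_x\bigl[e^{-\lambda\tau}(R_\lambda f)(B_\tau)\bigr].
\end{equation}
In particular, $D_\lambda$ preserves positivity.

\section{The upper bound in Theorem \ref{main}}

The main step is an operator inequality for each fixed $\lambda$.

\begin{proposition}\label{res}
Let $\Omega$ be a bounded convex domain of diameter $\delta$. Let $0\le a<\frac12$ and $\lambda>0$. Then, for $u\in C_c^\infty(\Omega)$,
\[
(D_\lambda u,u)\le c\,\bigl(A^{1+a}(A+\lambda)^{-1}u,u\bigr),\qquad
c=\frac{1-\varepsilon(\lambda)}{2\lambda^{1+a}\cos\pi a},
\]
where $\varepsilon(\lambda)=\Gamma(1+2a)^{-1}\int_{\delta\sqrt\lambda}^\infty r^{2a}e^{-r}\,dr\in(0,1)$.
\end{proposition}

\begin{proof}
Let $\one$ be the indicator of $\Omega$, and put
\[
h=A^{-a}\one,\qquad \varphi=A(A+\lambda)^{-1}\one,\qquad G=A^{-a}+\lambda A^{-1-a}.
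\]
Then $\varphi(x)=1-\lambda(A+\lambda)^{-1}\one(x)=\E_xe^{-\lambda\tau}>0$, and $G\varphi=h$. The operator $G$ is bounded, positive definite and injective, with $G^{-1}=A^{1+a}(A+\lambda)^{-1}$. It preserves positivity, because $A^{-r}=\Gamma(r)^{-1}\int_0^\infty t^{r-1}e^{-tA}\,dt$ for $r>0$.

\emph{Step 1: $D_\lambda h\le c\,\varphi$.}
Fix $z\in\partial\Omega$ and an open half-space $H\supset\Omega$ with $z\in\partial H$. Let $d(x)=\operatorname{dist}(x,\partial H)$, so that $0<d\le\delta$ on $\Omega$. Since $\tau$ is at most the exit time from $H$,
\[
e^{-tA}\one(x)\le\frac2{\sqrt\pi}\int_0^{d(x)/(2\sqrt t)}e^{-r^2}\,dr .
\]
For $a>0$, multiply by $t^{a-1}/\Gamma(a)$ and integrate over $t>0$. This gives
\[
h(x)\le\frac{\Gamma(\frac12-a)}{\sqrt\pi\,\Gamma(1+a)}\Bigl(\frac{d(x)}2\Bigr)^{2a}
=\frac{d(x)^{2a}}{\Gamma(1+2a)\cos\pi a},\qquad x\in\Omega,
\]
by the reflection and duplication formulas. For $a=0$ this bound is trivial. The kernel of $R_\lambda$, integrated over the directions parallel to $\partial H$, is the one-dimensional kernel $e^{-\sqrt\lambda|r|}/(2\sqrt\lambda)$. Since $h=0$ outside $\Omega$,
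\[
(R_\lambda h)(z)\le\frac1{\Gamma(1+2a)\cos\pi a}\int_0^\delta\frac{e^{-\sqrt\lambda\,r}}{2\sqrt\lambda}\,r^{2a}\,dr=c .
\]
This holds for every $z\in\partial\Omega$, so \eqref{markov} yields $D_\lambda h\le c\,\varphi$.

\emph{Step 2: from the pointwise bound to the form bound.}
By Step 1, $GD_\lambda h\le c\,h$. Iterating, we get $(GD_\lambda)^jh\le c^jh$ for all $j\ge0$. Consider the bounded nonnegative self-adjoint operator $S=G^{1/2}D_\lambda G^{1/2}$. If $|f|\le\varphi$, then positivity preservation gives
\[
(S^jG^{1/2}f,G^{1/2}f)=((GD_\lambda)^jGf,f)\le((GD_\lambda)^jh,\varphi)\le c^j(h,\varphi)
\]
for all $j$. Hence the spectral measure of $G^{1/2}f$ for $S$ is supported in $[0,c]$. These vectors span a dense subspace of $L^2(\Omega)$, because $\varphi>0$ and $G^{1/2}$ is bounded with dense range. Therefore $S\le c$. Apply this inequality to the vector $G^{-1/2}u$.
\end{proof}

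Suppose now that $0\le a<\frac12$ and $0<s-a<1$. Multiply the inequality of Proposition~\ref{res} by $\lambda^s/\pi$ and integrate, using
\[
\frac1\pi\int_0^\infty\lambda^{s-a-1}\frac{t^{1+a}}{t+\lambda}\,d\lambda=\frac{t^s}{\sin\pi(s-a)} .
\]
In the term containing $\varepsilon(\lambda)$, use that $t^{1+a}/(t+\lambda)$ increases in $t$ and that $A\ge\lambda_1>0$. We obtain
\begin{equation}\label{general}
2\cos(\pi a)\,\sin\bigl(\pi(s-a)\bigr)\,I_s[u]\le Q^N_s[u]-c_0\|u\|^2,
\end{equation}
where $c_0>0$ depends only on $\Omega$, $s$ and $a$.

For $a=0$ and $0<s<1$, \eqref{general} and Lemma~\ref{diff} give $2(Q^N_s-Q^D_s)\le Q^N_s$, which is \eqref{CS}. In this case Step~1 reduces to the supporting half-space observation used by Chen and Song.

For $\frac12\le s<\frac32$ we choose $a=(2s-1)/4$. Then $0\le a<\frac12$ and $s-a=a+\frac12$. The coefficient on the left of \eqref{general} is $2\cos^2\pi a=1+\sigma$. Substituting $Q^N_s=Q^D_s+\sigma I_s$ and cancelling the finite quantity $\sigma I_s[u]$, we get
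\begin{equation}\label{key}
I_s[u]\le Q^D_s[u]-c_0\|u\|^2 .
\end{equation}
Thus $|Q^N_s[u]-Q^D_s[u]|\le|\sigma|\bigl(Q^D_s[u]-c_0\|u\|^2\bigr)$. This proves \eqref{low} and \eqref{high}. The remainder survives the passage to $\widetilde H^s(\Omega)$, so on bounded domains equality is impossible for $u\ne0$.

For $s=\frac32$ we have $\sigma=-1$, and $I_s=Q^D_s-Q^N_s\le Q^D_s$ is immediate. Finally, as in \cite{MN2}, both forms satisfy $Q_{s+2m}[u]=Q_s[\Delta^mu]$, and $\Delta^mu\in C_c^\infty(\Omega)$. Hence $K_{s+2m}(\Omega)\le K_s(\Omega)$. This proves the upper bound for all the orders in Theorem~\ref{main}.

\section{Optimality}

We begin with a standard Mellin computation on the half-line $(0,\infty)$. For $v\in C_c^\infty(0,\infty)$ and $\eta\in\R$ put
\[
\tilde v(\eta)=\frac1{\sqrt{2\pi}}\int_0^\infty v(x)\,x^{-s-\frac12-i\eta}\,dx,\qquad
m_s(\eta)=\frac{|\Gamma(s+\frac12+i\eta)|^2}{|\Gamma(\frac12+i\eta)|^2}.
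\]
Recall that $|\Gamma(\frac12+i\eta)|^2=\pi/\cosh\pi\eta$. By Plancherel's theorem, $\int_\R|\tilde v|^2d\eta=\int_0^\infty v^2x^{-2s}dx$.

\begin{lemma}\label{mellin}
For $\Omega=(0,\infty)$, $s>0$ and $v\in C_c^\infty(0,\infty)$,
\[
Q^D_s[v]=\int_\R m_s(\eta)\,|\tilde v(\eta)|^2\,d\eta,\qquad
I_s[v]=\int_\R\frac{m_s(\eta)}{\cosh\pi\eta}\,|\tilde v(\eta)|^2\,d\eta .
\]
\end{lemma}

\begin{proof}
The Laplace transform $F(\zeta)=\int_0^\infty e^{-\zeta x}v(x)\,dx$ is entire and decays faster than any power in $\operatorname{Re}\zeta\ge0$. Let $z=s+\frac12+i\eta$ and $|\theta|\le\frac\pi2$. Rotating the ray of integration to the positive axis gives
\[
\int_0^\infty r^{z-1}F(re^{i\theta})\,dr=e^{-i\theta z}\,\Gamma(z)\sqrt{2\pi}\,\tilde v(\eta).
\]
By the Plancherel theorem for the Mellin transform,
\[
J(\theta):=\int_0^\infty r^{2s}|F(re^{i\theta})|^2\,dr=\int_\R e^{2\theta\eta}\,|\Gamma(s+\tfrac12+i\eta)|^2\,|\tilde v(\eta)|^2\,d\eta .
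\]
We have $Q^D_s[v]=\frac1{2\pi}\bigl(J(\frac\pi2)+J(-\frac\pi2)\bigr)$. The kernel of $D_\lambda$ is $e^{-\sqrt\lambda(x+y)}/(2\sqrt\lambda)$, so $I_s[v]=J(0)/\pi$. Both formulas follow.
\end{proof}

We now prove that $\sup I_s/Q^D_s\ge1$ for every $s>0$ and every convex $\Omega\ne\R^n$.

\emph{Half-line.} Take $v_\epsilon(x)=x^{s-1/2}\chi(\epsilon\log x)$ with $0\ne\chi\in C_c^\infty(\R)$. Then $\tilde v_\epsilon(\eta)=\epsilon^{-1}\hat\chi(\eta/\epsilon)$. The function $m_s$ is continuous and of polynomial growth. By Lemma~\ref{mellin} and dominated convergence, $I_s[v_\epsilon]/Q^D_s[v_\epsilon]\to1$ as $\epsilon\to0$.

\emph{Half-space $H=\{x_n>0\}$.} Take $u_\epsilon(x)=\epsilon^{(n-1)/2}\chi(\epsilon x')v(x_n)$ with $\chi\in C_c^\infty(\R^{n-1})$ and $\|\chi\|=1$. Then
\[
Q^D_s[u_\epsilon]=\iint(\epsilon^2|\xi'|^2+\xi_n^2)^s\,|\hat\chi(\xi')|^2\,|\hat v(\xi_n)|^2\,d\xi'\,d\xi_n\longrightarrow Q^D_s[v].
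\]
The same computation with the sine transform in $x_n$ gives $Q^N_s[u_\epsilon]\to Q^N_s[v]$. By Lemma~\ref{diff}, $\sup I^H_s/Q^D_s\ge1$.

\emph{General convex $\Omega$.} Choose a point of $\Omega$ and the largest open ball $U\subset\Omega$ centred at it. This ball touches $\partial\Omega$. After a rigid motion, the contact point is $0$ and $U\subset\Omega\subset H$. Every $u\in C_c^\infty(H)$ is supported in $\alpha U\subset\alpha\Omega\subset H$ for large $\alpha$, and then $I_s^{\alpha\Omega}[u]\ge I_s^H[u]$ by \eqref{mono}. Since $K_s(\alpha\Omega)=K_s(\Omega)$ by scaling, we get $K_s(\Omega)\ge K_s(H)\ge|\sigma|$.

This completes the proof of Theorem~\ref{main}. \qed

\section{Proof of Theorem \ref{second}}

For $s<\frac12$ the choice $a=(2s-1)/4$ is negative, and the proof of Proposition~\ref{res} does not apply. We instead find potentials $V$ and $V_0$ with $I_s[u]\le\int Vu^2$ and $\int V_0u^2\le Q^D_s[u]$, and compare them pointwise.

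Let $\Omega$ be bounded and convex, let $s>0$, and put $\beta=s-\frac12$. For $x\in\Omega$ let
\[
N_x(v)=\inf\{k>0:\ x+v/k\in\Omega\}
\]
be the gauge of $\Omega-x$. Let $W$ be a standard Brownian motion in $\R^n$ started at $0$. Suppressing the dependence on $x$, put
\[
X=N_x(W_1),\qquad X'=N_x(-W_1),\qquad L=X+X',\qquad M=\max_{0\le r\le1}N_x(W_r).
\]
For a standard normal variable $g$ write $\gamma_q=\E|g|^q=2^{q/2}\Gamma(\frac{q+1}2)/\sqrt\pi$.

\subsection{The two potentials}

The next lemma uses the reduction to lines and the inversion on an interval of Loss and Sloane \cite{LS}. See also \cite{BD,BBZ} for sharp fractional Hardy inequalities on half-spaces and convex sets. We include a proof that covers all $s>0$.

\begin{lemma}\label{hardy}
For $u\in C_c^\infty(\Omega)$,
\[
Q^D_s[u]\ge\int_\Omega V_0\,u^2\,dx,\qquad V_0(x)=\frac{\Gamma(s+\frac12)}{2^s\sqrt\pi}\;\E L^{2s}.
\]
\end{lemma}

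\begin{proof}
The product formula $|\Gamma(r+i\eta)|^2=\Gamma(r)^2\prod_{j\ge0}\bigl(1+\eta^2/(r+j)^2\bigr)^{-1}$ shows that
\[
m_s(\eta)\ge\kappa:=m_s(0)=\Gamma(s+\tfrac12)^2/\pi .
\]
By Lemma~\ref{mellin}, $Q^D_s[v]\ge\kappa\int v^2x^{-2s}dx$ for $v\in C_c^\infty(0,\infty)$.

Let $v\in C_c^\infty(0,1)$ and $v^*(x)=x^{2s-1}v(1/x)$. Then $\widetilde{v^*}(\eta)=\tilde v(-\eta)$. Since $m_s$ is even, $Q^D_s[v^*]=Q^D_s[v]$. The function $v^*$ is supported in $(1,\infty)$, so the translated half-line inequality gives
\[
Q^D_s[v]\ge\kappa\int_1^\infty\frac{v^*(x)^2}{(x-1)^{2s}}\,dx=\kappa\int_0^1\Bigl(\frac1y+\frac1{1-y}\Bigr)^{2s}v(y)^2\,dy .
\]
Rescale this inequality and apply it on every chord of $\Omega$ parallel to a vector $e\ne0$. Integrating over these chords, we get
\[
\int_{\R^n}|\xi\cdot e|^{2s}|\hat u|^2\,d\xi\ge\kappa\int_\Omega\bigl(N_x(e)+N_x(-e)\bigr)^{2s}u(x)^2\,dx .
\]
Take $e=W_1$ and average, using $\E|\xi\cdot W_1|^{2s}=\gamma_{2s}|\xi|^{2s}$.
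\end{proof}

For $x\in\Omega$ and $y\in\R^n$ define
\[
\rho(x,y)=\bigl(1-N_x(y-x)\bigr)\bigl(1+N_x(x-y)\bigr).
\]
On each line through $x$, this is the quadratic polynomial in $y$ that equals $1$ at $x$ and vanishes at the two endpoints of the chord of $\Omega$. Consequently $\rho(x,y)>0$ and $\rho(x,y)\rho(y,x)=1$ for $x,y\in\Omega$.

\begin{lemma}\label{schur}
For $u\in C_c^\infty(\Omega)$ we have $I_s[u]\le\int_\Omega Vu^2\,dx$, where
\begin{align}
V(x)&=\frac{\Gamma(1+s)}\pi\int_0^\infty\E_x\bigl[\rho(x,B_t)^\beta;\ \tau\le t,\ B_t\in\Omega\bigr]\frac{dt}{t^{1+s}}\label{V1}\\
&=\frac{2^{1+s}\Gamma(1+s)}\pi\;\E\int_X^M\bigl((k-X)(k+X')\bigr)^\beta\,dk .\label{V2}
\end{align}
Moreover,
\begin{equation}\label{V0}
V_0(x)=\frac{\Gamma(1+s)}\pi\int_0^\infty\E_x\bigl[|\rho(x,B_t)|^\beta;\ B_t\notin\overline\Omega\bigr]\frac{dt}{t^{1+s}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $p_t$ and $p_t^\Omega$ be the free and Dirichlet heat kernels. Their difference is symmetric and nonnegative, and its Laplace transform in $t$ is the kernel of $D_\lambda$. Hence
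\[
I_s[u]\le\frac{\Gamma(1+s)}\pi\int_0^\infty\iint_{\Omega\times\Omega}(p_t-p_t^\Omega)(x,y)\,|u(x)u(y)|\,dx\,dy\,\frac{dt}{t^{1+s}} .
\]
Now use $2|u(x)u(y)|\le\rho(x,y)^\beta u(x)^2+\rho(y,x)^\beta u(y)^2$ and symmetry. This gives the bound with $V$ as in \eqref{V1}.

Put $k=(2t)^{-1/2}$. The path $(B_{rt})_{0\le r\le1}$ has the law of $(x+W_r/k)_{0\le r\le1}$. Under this identification, $B_t\in\Omega$ means $X<k$, and $\tau\le t$ means $M\ge k$. Also
\[
\rho(x,B_t)=k^{-2}(k-X)(k+X'),\qquad t^{-1-s}\,|dt|=2^{1+s}k^{2\beta}\,dk .
\]
This proves \eqref{V2}. The same substitution turns the right side of \eqref{V0} into
\[
\frac{2^{1+s}\Gamma(1+s)}\pi\;\E\int_0^X\bigl((X-k)(k+X')\bigr)^\beta dk .
\]
Since $(X,X')$ and $(X',X)$ have the same law, the last expectation equals
\[
\frac12\,\E\int_{-X'}^X\bigl((X-k)(k+X')\bigr)^\beta dk=\frac{\Gamma(s+\frac12)^2}{2\,\Gamma(2s+1)}\,\E L^{2s}.
\]
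The duplication formula now gives \eqref{V0}.
\end{proof}

\subsection{Ellipsoids}

Let $\Omega=\{q>0\}$, where $q(y)=1-|\Lambda(y-y_0)|^2$ and $\Lambda$ is invertible. Then $\rho(x,y)=q(y)/q(x)$. We show that $V\le V_0$.

Put $f_\pm=|q|^\beta\,\one_{\{\pm q>0\}}$. Note that $B_t\notin\overline\Omega$ implies $\tau\le t$. By \eqref{V1}, \eqref{V0} and the strong Markov property at $\tau$, it suffices to prove that
\begin{equation}\label{bdry}
\int_0^\infty\frac{\E f_+(z+\sqrt{2t}\,W_1)}{(T+t)^{1+s}}\,dt\le\int_0^\infty\frac{\E f_-(z+\sqrt{2t}\,W_1)}{(T+t)^{1+s}}\,dt
\end{equation}
for all $z\in\partial\Omega$ and $T>0$. With $r=\sqrt{2t}$,
\[
\frac{dt}{(T+t)^{1+s}}=\omega(r)\,\frac{dr}{r^{1+2s}},\qquad \omega(r)=\Bigl(\frac{r^2}{T+r^2/2}\Bigr)^{1+s}.
\]
The function $\omega$ is increasing and $\omega(0)=0$, so it is a positive superposition of indicators $\one_{(R,\infty)}$. We also pair the values $e$ and $-e$ of $W_1$. Then \eqref{bdry} follows once we show that, for almost every $e$ and every $R>0$,
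\begin{equation}\label{line}
\int_R^\infty\bigl[(f_+-f_-)(z+re)+(f_+-f_-)(z-re)\bigr]\frac{dr}{r^{1+2s}}\le0 .
\end{equation}

After replacing $e$ by $-e$ if necessary, $q(z\pm re)=r(\pm\ell-br)$ with $\ell=\nabla q(z)\cdot e>0$ and $b=|\Lambda e|^2>0$. Substitute $r=1/k$. Since $2\beta=2s-1$, the integral in \eqref{line} becomes the absolutely convergent integral
\[
\int_0^{1/R}\Bigl[\operatorname{sgn}(\ell k-b)\,|\ell k-b|^\beta-(\ell k+b)^\beta\Bigr]dk
=\frac{|\ell/R-b|^{\beta+1}-(\ell/R+b)^{\beta+1}}{\ell\,(\beta+1)}\le0 .
\]
Thus $V\le V_0$. Lemmas~\ref{hardy} and~\ref{schur} give $I_s\le Q^D_s$. Together with the lower bound in Theorem~\ref{main}, this proves part (a).

\subsection{General convex domains, $0<s<\frac12$}

We use two facts about the Gaussian quantities above.

The first is L\'evy's maximal inequality $\PP(M\ge k)\le2\,\PP(X\ge k)$ for $k>0$. To prove it, stop $W$ when it first reaches the boundary of the convex set $\{N_x<k\}$, and take a supporting hyperplane at that point. With conditional probability at least $\frac12$, the endpoint $W_1$ lies in the closed outer half-space. Integrating in $k$ gives $\E M\le2\,\E X$. Since $\E X=\E X'$,
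\begin{equation}\label{levy}
\E(M-X)\le\tfrac12\,\E L .
\end{equation}

The second is the sharp comparison of Gaussian moments, a corollary of the $S$-inequality proved by Lata{\l}a and Oleszkiewicz \cite{LO}. For every norm $N$ on $\R^n$ and all $p\ge q>0$,
\[
\Bigl(\frac{\E N(W_1)^p}{\gamma_p}\Bigr)^{1/p}\le\Bigl(\frac{\E N(W_1)^q}{\gamma_q}\Bigr)^{1/q}.
\]
We apply it to the norm $v\mapsto N_x(v)+N_x(-v)$, with $p=1$ and $q=2s$:
\begin{equation}\label{moments}
(\E L)^{2s}\le\frac{\gamma_1^{2s}}{\gamma_{2s}}\,\E L^{2s}=\frac{\pi^{1/2-s}}{\Gamma(s+\frac12)}\,\E L^{2s}.
\end{equation}

Let $Z$ be as in Theorem~\ref{second}, independent of $W$. Euler's beta integral gives, for fixed $k,\ell>0$,
\[
\bigl(k(k+\ell)\bigr)^{s-1/2}=\E(k+Z\ell)^{2s-1},\qquad
\E Z^{2s}=\frac{\Gamma(s+\frac12)\,\Gamma(1-s)}{4^s\sqrt\pi}.
\]
Shift $k$ by $X$ in \eqref{V2}, insert the first identity with $\ell=L$, and integrate over $0<k<M-X$. Since $\sigma\,\Gamma(s)\Gamma(1-s)=\pi$, we find
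\[
\sigma V=\frac{2^s}{\Gamma(1-s)}\Bigl[\E(M-X+ZL)^{2s}-\E Z^{2s}\,\E L^{2s}\Bigr].
\]
By the formula for $\E Z^{2s}$, the subtracted term, including its prefactor, is exactly $V_0$. Apply Jensen's inequality in $W$ for fixed $Z$, then \eqref{levy} and \eqref{moments}:
\begin{align*}
V_0+\sigma V&=\frac{2^s}{\Gamma(1-s)}\,\E(M-X+ZL)^{2s}
\le\frac{2^s\,\E(\frac12+Z)^{2s}}{\Gamma(1-s)}\,(\E L)^{2s}\\
&\le\frac{2^s\,\E(\frac12+Z)^{2s}}{\Gamma(1-s)}\cdot\frac{\pi^{1/2-s}}{\Gamma(s+\frac12)}\cdot\frac{2^s\sqrt\pi}{\Gamma(s+\frac12)}\,V_0=C_sV_0 .
\end{align*}
In particular $C_s\ge1$. By Lemmas~\ref{diff}, \ref{schur} and~\ref{hardy},
\[
Q^N_s[u]-Q^D_s[u]\le\int_\Omega\sigma Vu^2\,dx\le(C_s-1)\int_\Omega V_0u^2\,dx\le(C_s-1)\,Q^D_s[u].
\]
The bound with constant $2$ is \eqref{CS}, which we reproved after \eqref{general}. This proves part (b). \qed

\end{document}
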